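\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{dsfont}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathds{1}}

\title{Conditional coverage at the parametric rate\\ in functional regression problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how accurately one can construct a prediction band for a response curve $Y$, given a covariate $X$, in a functional linear model with unknown error distribution. The band should have a prescribed probability conditionally on $X$ and on the data, and it should be as small as possible. If the eigenvalues of $X$ decay like $j^{-2r}$, conditional probabilities $P(Y\in A|X)$ cannot be estimated faster than $n^{-r/(2r+1)}$. The same limit applies to the conditional coverage of any band centered at a uniformly consistent forecast of the mean. We show that this limit can be overcome. For errors of H\"older smoothness $\alpha$ and $s=\min(r,\alpha)$, conditional coverage and area can both be made correct at the rate $n^{-\min\{1/2,\,s/(s+1)\}}$, with an additional logarithm if $s=1$, and no method has a better rate. For smooth curves the rate is therefore parametric, although the model is infinite dimensional. A single procedure without tuning parameters attains all these rates. It requires neither Gaussian nor symmetric errors, and it applies to stationary functional time series without any mixing condition.
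\end{abstract}

\section{Introduction}

Let $(Y_1,X_1),\ldots,(Y_n,X_n)$ be a stretch of a strictly stationary sequence obeying the regression model
\begin{equation}\label{mod}
Y_k=\varrho(X_k)+\varepsilon_k .
\end{equation}
The responses are continuous curves on $[0,1]$, the covariates lie in a separable Hilbert space $H_1$, and the errors are independent draws from an unknown law $F$. In the leading case $\varrho$ is a linear operator. The covariate may contain lagged responses, so that functional autoregressions are included.

\citet{hkr} proposed to estimate $P(Y\in A|X)$ in this model by adding residuals, or simulated Gaussian curves, to a forecast $\hat\varrho_n(X)$. They proved consistency for continuity sets $A$. One of the main purposes of such an estimate is to calibrate a prediction band. The goal of this paper is to find out how well that task can be carried out by any method. Given a level $p\in(0,1)$ and the next covariate $X_{n+1}$, we ask two things of a band $\hat B$ for the curve $Y_{n+1}$.
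\begin{enumerate}[(a),topsep=5pt,itemsep=2pt]
\item The probability that $Y_{n+1}$ lies in $\hat B$, given $X_{n+1}$ \emph{and the entire past}, should be close to $p$. It is not enough that errors in this probability cancel on average.
\item The area of $\hat B$ should be close to that of the smallest band of level $p$ available to someone who knows $\varrho$ and $F$.
\end{enumerate}

The ideal band is a translate of a fixed band by $\varrho(X_{n+1})$. One would thus expect that (a) and (b) can be met only as accurately as $\varrho$ can be estimated. \emph{Our main finding is that this is false. For smooth curves, both requirements can be met with an error of order $n^{-1/2}$, while the regression operator and the conditional distribution can only be estimated at slower, nonparametric rates.}

The explanation is short. Let $Q(v)$ be the largest probability that $F$ gives to a band of area at most $v$. Translations preserve area, so a band of area $v$ has conditional coverage at most $Q(v)$, whatever the covariate and the data. If its \emph{average} coverage is nearly $Q(v)$, there is no room for cancellation, and its \emph{conditional} coverage is nearly $Q(v)$ too. It suffices, therefore, to nearly maximize the average coverage. This is much easier than locating the maximizer.

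Minimax rates for predicting the mean in functional linear models are well understood; see \citet{caiyuan}, \citet{crambesmas} and, for autoregressions, \citet{masroche}. Prediction bands for curves have been constructed by the bootstrap \citep{paparoditis,hernandez} and by conformal prediction \citep{diquigiovanni,ajroldi}. The guarantees available for these methods are asymptotic or concern average coverage. Without a model, conditional coverage cannot be guaranteed in any useful form \citep{leiwasserman,barber}. For scalar responses in model \eqref{mod}, \citet{xuxie} bound the conditional coverage error in terms of the regression error. \citet{lei2018} show that, for symmetric errors with a smooth density, the regression error affects the width of a conformal interval only to second order. We know of no earlier minimax theory for (a) and (b) in model \eqref{mod}.

Choosing a small set that covers a given fraction of the data is an old idea. It underlies least median of squares regression \citep{rousseeuw}, minimum volume sets \citep{polonik}, and the bounds of \citet{lebars} on the length of intervals with correct average coverage. A precursor of our phenomenon is that the length of the shortest half of a sample converges at rate $n^{-1/2}$ \citep{grubel}, while its location converges at rate $n^{-1/3}$ \citep{kimpollard}. Here this principle is used to obtain conditional coverage, at the optimal rate and under arbitrary serial dependence.

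To describe the results, suppose that the eigenvalues of the covariate decay like $j^{-2r}$, that the error curves have H\"older smoothness $\alpha$, and that the curves $\varrho(x)$ are sufficiently smooth. With $s=\min(r,\alpha)$, we establish the following minimax rates.
\begin{center}
\begin{tabular}{lc}
\hline
Target & Rate\\
\hline
$P(Y\in A|X)$ for an extremal set $A$ & $n^{-r/(2r+1)}$\\
Conditional coverage and area of a band, $s>1$ & $n^{-1/2}$\\
Conditional coverage and area of a band, $s<1$ & $n^{-s/(s+1)}$\\
\hline
\end{tabular}
\end{center}
We also prove that bands which are symmetric about a uniformly consistent forecast of the mean cannot improve on the first rate, however their width is calibrated. They are thus suboptimal for every $r$ as soon as $\alpha\ge1$. The optimal procedure is explicit, but we make no claim that it can be computed efficiently. For that reason we also analyze a simple variant of the residual bootstrap, which reaches the rate $n^{-1/2}$ under stronger conditions.

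Section~\ref{s:proc} introduces the procedures and gives a general bound, which does not use linearity of $\varrho$. Section~\ref{s:linear} contains the minimax results for the functional linear model, and Section~\ref{s:examples} gives examples. All proofs are placed after the summary.

\section{Prediction procedures and convergence rates}\label{s:proc}

For $a,b\in C[0,1]$, the \emph{band} $[a,b]$ is the set $\{y\in C[0,1]\colon a\le y\le b\}$. Its area is $|[a,b]|=\int_0^1(b-a)$ if $a\le b$. Otherwise the band is empty and has area zero. Real numbers are identified with constant curves. If $\alpha=m+\alpha_0$ with an integer $m\ge0$ and $0<\alpha_0\le1$, then $\|y\|_{C^\alpha}$ is the maximum of $\|y\|_\infty,\ldots,\|y^{(m)}\|_\infty$ and the $\alpha_0$-H\"older constant of $y^{(m)}$. We write $\KL$ for the Kullback--Leibler divergence and $(X,\varepsilon)$ for a copy of $(X_1,\varepsilon_1)$.

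The following two conditions are in force throughout.

\begin{Assumption}\label{a:model}
The sequence $(Y_k,X_k)_{k\in\mathbb Z}$ is strictly stationary and satisfies \eqref{mod} for a measurable map $\varrho\colon H_1\to C[0,1]$. The error $\varepsilon_k$ is independent of $\cG_k=\sigma\big(X_k,(Y_i,X_i)_{i<k}\big)$.
\end{Assumption}

\begin{Assumption}\label{a:margin}
There is a constant $L$ such that $F([a-h,b+h])\le F([a,b])+Lh$ for all $a,b\in C[0,1]$ and all real $h>0$.
\end{Assumption}

Assumption~\ref{a:model} does not even require ergodicity. Assumption~\ref{a:margin} is a quantitative way of saying that bands are continuity sets. For scalar errors it amounts to a bounded density; see also Example~\ref{x:margin}.

Define
\[
Q(v)=\sup\{F(A)\colon A\text{ is a band with }|A|\le v\},\qquad v\in[0,\infty].
\]
A \emph{prediction band} $\hat B$ is a band computed from the sample, from $X_{n+1}$, and possibly from random numbers independent of the process. Its coverage probability, conditionally on $\cG_{n+1}$ and on those random numbers, is
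\[
\pi(\hat B)=F\big(\hat B-\varrho(X_{n+1})\big).
\]
We measure its quality by the loss
\begin{equation}\label{e:loss}
\cL(\hat B)=\big|\pi(\hat B)-p\big|+\big|Q(|\hat B|)-p\big| .
\end{equation}
The two terms express requirements (a) and (b). The second measures area on the probability scale: $Q(|\hat B|)\le p+t$ says that $\hat B$ is smaller than every band whose conditional coverage exceeds $p+t$.

The argument given in the introduction takes the following form.

\begin{Proposition}\label{p:principle}
If a prediction band satisfies $|\hat B|\le\hat v$ for a random variable $\hat v\in[0,\infty]$, then
\[
E\cL(\hat B)\le 2\big\{EQ(\hat v)-P(Y_{n+1}\in\hat B)\big\}+2E|Q(\hat v)-p| .
\]
\end{Proposition}

Only the unconditional coverage appears on the right. Our procedure accordingly selects an area $\hat v$, and then tries to maximize coverage among bands of at most that area.

A \emph{rule} is a pair $c=(f,A)$ of a map $f\colon H_1\to C[0,1]$ and a band $A$. Its success at time $k$ is
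\[
g_k(c)=\one\{Y_k\in f(X_k)+A\}.
\]
We fix a probability measure $\Pi=\Pi_1\otimes\Pi_2$ on rules. Here $\Pi_1$ lives on a family of maps for which $(f,x)\mapsto f(x)$ is jointly measurable, and $\Pi_2$ is a discrete distribution on bands with $\Pi_2(\{\emptyset\})>0$. For $n\ge8$ put
\[
N=\lfloor n/2\rfloor,\qquad J=\lfloor\log_4N\rfloor,\qquad \eta_j=2^{j-J}/8\quad(1\le j\le J).
\]
Let $\cI$ be a block of consecutive time points and $v\in[0,\infty]$. With the convention $g_k(c_0)=0$, a chain of $J$ rules receives the score
\begin{equation}\label{e:score}
\Phi_J(c_1,\ldots,c_J)=\sum_{k\in\cI}\Big\{g_k(c_J)-4\sum_{j=1}^J\eta_j\,|g_k(c_J)-g_k(c_{j-1})|\Big\}.
\end{equation}
Let $\Pi^{(j)}=\Pi$ for $j<J$, and let $\Pi^{(J)}$ be the restriction of $\Pi$ to $\{|A|\le v\}$, not renormalized. For $j=J,\ldots,1$ define
\begin{equation}\label{e:rec}
\Phi_{j-1}(c_1,\ldots,c_{j-1})=\frac1{\eta_j}\log\int e^{\eta_j\Phi_j(c_1,\ldots,c_j)}\,\Pi^{(j)}(dc_j).
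\end{equation}
This yields a number $\Phi_0(\cI,v)$, which is non-decreasing in $v$. It also yields a probability measure $w(\cI,v)$ on chains, under which $c_j$ given $c_1,\ldots,c_{j-1}$ has the law $e^{\eta_j(\Phi_j-\Phi_{j-1})}\Pi^{(j)}(dc_j)$.

\medskip

\noindent\underline{Algorithm~1, Chained coverage maximization (abbreviated {\bf chain}):}
\begin{enumerate}
\item Draw $U$ uniformly from $\{0,\ldots,N-1\}$. Let $\cI_2$ consist of the last $U$ time points of the sample, and $\cI_1$ of the $N$ time points before them.
\item Set $\hat v=\inf\{v\ge0\colon\Phi_0(\cI_1,v)\ge pN\}$, where $\inf\emptyset=\infty$.
\item Draw a chain from $w(\cI_2,\hat v)$. If its last rule is $(f,A)$, return
\[
\hat B_n^{\mathrm C}=f(X_{n+1})+A .
\]
\end{enumerate}

\begin{Remark}
The score \eqref{e:score} rewards the last rule for covering the data, and charges it for disagreeing with the earlier rules, which act as coarser approximations. Exponential weights on several scales were used by \citet{cbl} and \citet{cggg}, and chaining was combined with prior distributions by \citet{audibert} and \citet{asadi}. The penalty plays the role of the second-order term in \citet{cms}. Its effect is that only a single comparison chain has to be controlled in the proof. No uniform law of large numbers for the covariates is needed, which is why their dependence is irrelevant. Averaging over the starting time is a familiar device in sequential prediction; see e.g.\ \citet{han}.
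\end{Remark}

The accuracy of {\bf chain} depends on how much mass $\Pi$ places near the truth.

\begin{Assumption}\label{a:prior}
There are constants $s>0$ and $K$ such that, for every $d\ge1$:
\begin{enumerate}[(a),topsep=0pt,itemsep=0pt]
\item some probability measure $\nu$ satisfies $\KL(\nu\|\Pi_1)\le Kd$ and
\[
\int E\|f(X)-\varrho(X)\|_\infty^2\,\nu(df)\le Kd^{-2s};
\]
\item every band $A$ contains a band $A'$ with $\Pi_2(\{A'\})\ge e^{-Kd}$ and $F(A\setminus A')\le Kd^{-s}$.
\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{t:general}
Under Assumption~\ref{a:prior} we have $E\cL(\hat B_n^{\mathrm C})\le K_*\delta_n(s)$ for all $n\ge8$, where $K_*$ depends only on $K$, $L$ and $s$, and
\[
\delta_n(s)=\begin{cases} n^{-1/2}, & s>1,\\ n^{-1/2}\log n, & s=1,\\ n^{-s/(s+1)}, & s<1.\end{cases}
\]
\end{Theorem}

The algorithm does not use $s$, $K$ or $L$. The bound refers to the actual next observation, whose covariate may depend on the sample in any way. If $Q(v_p)=p$ and $Q$ has a positive derivative at $v_p$, the theorem also gives $|\hat B_n^{\mathrm C}|-v_p=O_P(\delta_n(s))$.

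\subsection{The smallest residual band}

Proposition~\ref{p:principle} also shows how the residual bootstrap of \citet{hkr} is best used. Let $\hat\varrho$ be any estimator obtained from a separate, independent sample, and regard it as fixed. Let $\hat A$ be a band of smallest area among those containing at least $pn$ of the residuals $Y_k-\hat\varrho(X_k)$, and put $\hat B_n^{\mathrm R}=\hat\varrho(X_{n+1})+\hat A$.

\begin{Proposition}\label{p:boot}
Suppose that the pairs $(Y_k,X_k)$ are independent, and that the residuals are bounded by $M$ in $C^\alpha$ for some $\alpha\in(1,2]$. Suppose also that, for a measurable function $\|\cdot\|_*\colon C[0,1]\to[0,\infty]$,
\begin{equation}\label{e:second}
F(A+h)+F(A-h)\ge2F(A)-\|h\|_*^2\quad\text{for all bands $A$ and all }h\in C[0,1].
\end{equation}
Then $E\cL(\hat B_n^{\mathrm R})\le K_*n^{-1/2}+4E\|\hat\varrho(X)-\varrho(X)\|_*^2$, where $K_*$ depends only on $\alpha$, $L$ and $M$.
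\end{Proposition}

The regression error enters through its square, and no symmetry is needed. A prediction error of order $n^{-1/4}$ in $\|\cdot\|_*$ thus suffices for the parametric rate. Condition \eqref{e:second} is a smoothness condition on the law $F$, which Theorem~\ref{t:general} avoids.

\section{Optimal rates in the functional linear model}\label{s:linear}

We now construct one measure $\Pi$ that satisfies Assumption~\ref{a:prior} in all the usual linear models. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $E[X\otimes X]$.

\begin{Assumption}\label{a:linear}
For some $r\ge1/2$, $\beta>0$, $\alpha\in(0,2]$, $q\in(0,\infty]$ and $M<\infty$:
\begin{enumerate}[(a),topsep=0pt,itemsep=0pt]
\item $E\|X\|^2<\infty$ and $\sum_{j\ge d}\lambda_j\le Md^{1-2r}$ for all integers $d\ge1$;
\item $\varrho$ is linear and $\|\varrho(x)\|_{C^\beta}\le M\|x\|$ for all $x\in H_1$;
\item $E\|\varepsilon\|_{C^\alpha}^q\le M^q$, which for $q=\infty$ means that $\|\varepsilon\|_{C^\alpha}\le M$ a.s.
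\end{enumerate}
\end{Assumption}

For $r=1/2$, part (a) only says that $E\|X\|^2\le M$. For $r>1/2$ it amounts to $\lambda_j=O(j^{-2r})$. Nothing is assumed about the eigenfunctions or the spacing of the eigenvalues.

\begin{Proposition}\label{p:pi1}
There is a measure $\Pi_1$, depending only on $H_1$, such that Assumption~\ref{a:linear}~(a) and (b) imply Assumption~\ref{a:prior}~(a) whenever $0<s\le r$ and $s<\beta$. The constant $K$ depends only on $s,r,\beta,M$.
\end{Proposition}

\begin{Proposition}\label{p:pi2}
There is a fixed measure $\Pi_2$ such that Assumption~\ref{a:linear}~(c) implies Assumption~\ref{a:prior}~(b) whenever $0<s\le\alpha/(1+1/q)$. The constant $K$ depends only on $\alpha,q,L,M$.
\end{Proposition}

From now on {\bf chain} is run with these two measures. Fix $L\ge3$ and $M\ge4/p$. Let $\cP$ be the class of all processes satisfying Assumptions~\ref{a:model}, \ref{a:margin} and \ref{a:linear} with $q=\infty$, and let $\cP_0$ be the subclass in which the pairs $(Y_k,X_k)$ are independent. The constants $c>0$ and $K_*$ below depend only on $p$ and the parameters of $\cP$.

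\begin{Theorem}\label{t:minimax}
Let $s=\min(r,\alpha)$ and suppose that $\beta>\min(s,1)$. Then for all $n\ge8$,
\[
c\,n^{-\min\{1/2,\;s/(s+1)\}}\;\le\;\inf_{\hat B}\sup_{\cP_0}E\cL(\hat B)\;\le\;\sup_{\cP}E\cL(\hat B_n^{\mathrm C})\;\le\;K_*\delta_n(s),
\]
where the infimum extends over all prediction bands.
\end{Theorem}

For $s\ne1$ the two bounds agree up to a constant. Hence neither serial dependence nor ignorance of the smoothness affects the rate. The exponent $s/(s+1)$ is the one known from boundary estimation \citep{korostelev}, and our least favorable error laws for $s<1$ do have a jump at the edge of the ideal band. The dependence on $\alpha$ is specific to functional responses, and is present even without covariates.

The next result shows what is lost by going through the conditional distribution or the conditional mean. Let $\rho_n=n^{-r/(2r+1)}$.

\begin{Theorem}\label{t:slow}
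\begin{enumerate}[(a),topsep=0pt,itemsep=2pt]
\item Let $A=\{y\colon\max_ty(t)>0\}$. For large $n$, every estimator $\hat P$ satisfies
\[
\sup_{\cP_0}E\big|\hat P-P(Y_{n+1}\in A|X_{n+1})\big|\ge c\rho_n .
\]
If $\beta>r$, some estimator has risk at most $K_*\rho_n$ on $\cP_0$.
\item Let $\hat B_n=[\hat a_n,\hat b_n]$ be any prediction bands for which
\[
\big\|(\hat a_n+\hat b_n)/2-E(Y_{n+1}|X_{n+1})\big\|_\infty\to0
\]
in probability, uniformly over $\cP_0$. Then $\sup_{\cP_0}E|\pi(\hat B_n)-p|\ge c\rho_n$ for large $n$.
\end{enumerate}
\end{Theorem}

Part (b) concerns coverage alone. It applies to all bands of the form ``mean forecast $\pm$ width'', whether the width function is found by resampling, by Gaussian simulation or by conformal calibration. Since $\rho_n$ is always of larger order than $n^{-1/2}$, such bands never attain the parametric rate over $\cP_0$.

\section{Some examples}\label{s:examples}

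\begin{Example}[Error laws]\label{x:margin}
Suppose that $\varepsilon=\xi\phi+\varepsilon'$, where $\phi\ge1$ is a fixed continuous curve and $\xi$ has, given $\varepsilon'$, a density bounded by $L/2$. The maps $\xi\mapsto\max_t(\varepsilon-b)$ and $\xi\mapsto\min_t(\varepsilon-a)$ increase with slope at least one, so Assumption~\ref{a:margin} holds. This covers every Gaussian error with $\mathrm{Cov}(\varepsilon(t),\int_0^1\varepsilon)>0$ for all $t$, and its sum with any independent curve. Standard Brownian motion is excluded because it is pinned at $t=0$, but it is covered on any interval $[t_0,1]$ with $t_0>0$.

Condition \eqref{e:second} holds whenever $\varepsilon$ has an independent Gaussian summand, with $\|\cdot\|_*$ the norm of its reproducing kernel Hilbert space. Indeed, if $\|h\|_*=1$, then $u\mapsto F(A+uh)$ is the convolution of a $[0,1]$-valued function with the standard normal density, so its second derivative is bounded by one.
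\end{Example}

\begin{Example}[Functional autoregression]
Let $X_k$ consist of $Y_{k-1},\ldots,Y_{k-m}$ and finitely many exogenous curves, viewed in a product of copies of $L^2[0,1]$. This is the form of the electricity price model of \citet{hkr}. Suppose that $\varrho$ is a sum of integral operators with twice continuously differentiable kernels. Suppose also that $\|X\|$, $\|\varepsilon\|_{C^2}$ and the $C^1$ norms of the exogenous curves have finite second moments.

Then every component of $X$ has a square integrable Lipschitz constant. Projecting on step functions with $d$ steps leaves a mean squared error $O(d^{-2})$, so Assumption~\ref{a:linear} holds with $r=3/2$ and $\alpha=\beta=q=2$. We may take $s=4/3$ in Theorem~\ref{t:general}, and obtain
\[
E\big|\pi(\hat B_n^{\mathrm C})-p\big|+E\big|Q(|\hat B_n^{\mathrm C}|)-p\big|=O(n^{-1/2}).
\]
\end{Example}

\begin{Example}[Rough curves]
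The conditions used by \citet{hkr} in $C[0,1]$, with H\"older exponent $\alpha\le1$, give Assumption~\ref{a:linear} with $r=1/2$, $\beta=\alpha$ and $q=2$. Together with our standing assumptions, they yield the rate $n^{-s/(s+1)}$ with $s=\min(1/2,2\alpha/3)$. Their weak dependence condition is not needed.
\end{Example}

\begin{Example}[Nonparametric regression with scalar response]
Let $Y_k$ be real, let $X_k\in[0,1]^m$, and let $\varrho$ lie in a H\"older ball of smoothness $\gamma$. This ball has sup-norm nets of radius $d^{-\gamma/m}$ with $e^{O(d)}$ elements. Mixing the uniform distributions on them, with weights proportional to $d^{-2}$, gives Assumption~\ref{a:prior}~(a) with $s=\gamma/m$. If the errors have a bounded density and finite variance, Proposition~\ref{p:pi2} applies with $\alpha=q=2$. For $\gamma>m$ we thus obtain prediction intervals with loss $O(n^{-1/2})$, although the minimax rate for $\varrho$ is $n^{-\gamma/(2\gamma+m)}$.
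\end{Example}

\section{Summary}

We have found the minimax rate at which a prediction band in the functional linear model can achieve conditional coverage and minimal area. The rate is parametric for smooth curves. It is attained adaptively and without any restriction on serial dependence, and it is out of reach for bands centered at the conditional mean. The gain comes from making the band as small as possible, and it relies on the error law being the same for all covariates. The coverage error is controlled in absolute mean, not uniformly in the covariate. A logarithmic gap remains at $s=1$, and we do not know whether the rates can be attained in polynomial time.

\section{Proofs}\label{s:proofs}

The values of $K_*$ and $c$ can differ from line to line, and depend only on the quantities allowed in the statement being proved. For a real random variable we write $\|Z\|_2=(EZ^2)^{1/2}$. We use the following consequence of Jensen's inequality, valid for bounded $\Psi$ and probability measures $\mu,\nu$:
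\begin{equation}\label{e:dv}
\log\int e^{\Psi}d\mu\ge\int\Psi\,d\nu-\KL(\nu\|\mu).
\end{equation}
It remains true if the integral on the left is restricted to a set of $\nu$-measure one.

\medskip

\noindent\textbf{Proof of Proposition~\ref{p:principle}.} The band $\hat B-\varrho(X_{n+1})$ has the same area as $\hat B$, so
\[
\pi(\hat B)\le Q(|\hat B|)\le Q(\hat v).
\]
Each term in \eqref{e:loss} is therefore at most $\{Q(\hat v)-\pi(\hat B)\}+|Q(\hat v)-p|$. Take expectations and use $E\pi(\hat B)=P(Y_{n+1}\in\hat B)$. \qed

\begin{lemm}\label{l:Q}
The function $Q$ is continuous and non-decreasing, with $Q(0)=0$ and $Q(v)\to1=Q(\infty)$ as $v\to\infty$. Moreover, $F(A\triangle(A+h))\le2L\|h\|_\infty$ for every band $A$ and every $h\in C[0,1]$.
\end{lemm}

\begin{proof}
Let $u>0$. If $|[a,b]|\le v+2u$, then $|[a+u,b-u]|\le v$. Hence $Q(v+2u)\le Q(v)+Lu$. If $|[a,b]|=0$, then $[a+u,b-u]$ is empty for all $u>0$, which gives $Q(0)=0$. Also, $F([-u,u])\to1$ as $u\to\infty$. Finally, for $A=[a,b]$ and $u=\|h\|_\infty$, the set $A\triangle(A+h)$ is contained in $[a-u,b+u]\setminus[a+u,b-u]$.
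\end{proof}

The next lemma is deterministic. For $k$ in a block $\cI$, let $\bar g_k$ be the mean of $g_k(c_J)$ under the measure $w(\{i\in\cI\colon i<k\},v)$.

\begin{lemm}\label{l:regret}
For every block $\cI$ and every $v$, we have $\Phi_0(\cI,v)\le\sum_{k\in\cI}\bar g_k$.
\end{lemm}

\begin{proof}
For the empty block, $\Phi_0=\eta_J^{-1}\log\Pi(|A|\le v)\le0$. It suffices to show that appending a time point $k$ increases $\Phi_0$ by at most $\bar g_k$. Let $\Delta_j$ be the resulting increment of $\Phi_j$. Let $E_j$ denote expectation given $c_1,\ldots,c_j$, under the measure $w$ formed before $k$ is appended. By \eqref{e:rec},
\[
\Delta_{j-1}=\eta_j^{-1}\log E_{j-1}e^{\eta_j\Delta_j}.
\]
Put $Z_j=E_j\,g_k(c_J)\in[0,1]$ and
\[
\psi_j(z)=z-4\sum_{i=1}^j\eta_i|z-g_k(c_{i-1})|,\qquad 0\le z\le1 .
\]
The function $\psi_j$ depends only on $c_1,\ldots,c_{j-1}$. It is affine, because $g_k$ takes only the values $0$ and $1$. Its slope lies in $[0,2]$, because $\sum_i\eta_i\le1/4$.

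We claim that $\Delta_j\le\psi_j(Z_j)$. For $j=J$ this holds with equality. Assume it for some $j\ge1$, and set $z_0=g_k(c_{j-1})$ and $x=\eta_j\{\psi_j(Z_j)-\psi_j(z_0)\}$. Then $|x|\le1$ and $x^2\le4\eta_j^2|Z_j-z_0|$. Since $e^x\le1+x+x^2$ and $\log(1+y)\le y$,
\[
\Delta_{j-1}\le E_{j-1}\big[\psi_j(Z_j)+4\eta_j|Z_j-z_0|\big]=E_{j-1}\psi_{j-1}(Z_j)=\psi_{j-1}(Z_{j-1}).
\]
This proves the claim. For $j=0$ it reads $\Delta_0\le Z_0=\bar g_k$.
\end{proof}

\begin{lemm}\label{l:block}
Suppose that Assumption~\ref{a:prior} holds. Let $\cI=\{k_0+1,\ldots,k_0+N\}$, and let $v\in[0,\infty]$ be $\cG_{k_0+1}$-measurable. Then
\[
\big\|N^{-1}\Phi_0(\cI,v)-Q(v)\big\|_2\le K_*\delta_n(s).
\]
\end{lemm}

\begin{proof}
The measure defining $\bar g_k$ is $\cG_k$-measurable and charges only chains whose last band has area at most $v$. Thus $E[\bar g_k|\cG_k]\le Q(v)$, and Lemma~\ref{l:regret} gives
\[
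N^{-1}\Phi_0-Q(v)\le\frac1N\sum_{k\in\cI}\big(\bar g_k-E[\bar g_k|\cG_k]\big).
\]
The right side is an average of martingale differences, with $L^2$ norm at most $N^{-1/2}$.

For the opposite direction we construct a comparison chain. For $0\le i<N$, let $v_i$ be the smallest solution of $Q(v_i)=i/N$, and fix a band with area at most $v_i$ and probability at least $(i-1)/N$. Let $A$ be the band belonging to the largest $i$ with $v_i\le v$. Then $A$ is $\cG_{k_0+1}$-measurable, takes finitely many values, and satisfies
\[
|A|\le v,\qquad F(A)\ge Q(v)-2/N .
\]
Put $d_j=4^{j/(1+s)}$ for $0\le j\le J$. For $j\ge1$, apply Assumption~\ref{a:prior} with $d=d_j$ to obtain a nonrandom measure $\nu_j$ and a band $A_j\subset A$. The law $\mu_j$ of $(f,A_j)$ with $f\sim\nu_j$ satisfies $\KL(\mu_j\|\Pi)\le2Kd_j$, and $|A_J|\le v$. Applying \eqref{e:dv} at each step of \eqref{e:rec}, we get
\[
\Phi_0\ge\int\Phi_J\,d(\mu_1\otimes\cdots\otimes\mu_J)-2K\sum_{j=1}^J\frac{d_j}{\eta_j}.
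\]
Let $g_k^*=\one\{\varepsilon_k\in A\}$, $V_0=1$, and
\[
V_j=\frac1N\sum_{k\in\cI}\int|g_k(c)-g_k^*|\,\mu_j(dc),\qquad 1\le j\le J.
\]
By \eqref{e:score}, the triangle inequality and $4\sum_j\eta_j\le1$,
\begin{equation}\label{e:lowerPhi}
Q(v)-\frac{\Phi_0}N\le\frac2N+\Big|F(A)-\frac1N\sum_{k\in\cI}g_k^*\Big|+2V_J+\sum_{j=1}^J\Big(4\eta_jV_{j-1}+\frac{2Kd_j}{N\eta_j}\Big).
\end{equation}
The second term on the right has $L^2$ norm at most $N^{-1/2}$.

The $k$th summand of $V_j$ lies in $[0,1]$. By Lemma~\ref{l:Q}, its conditional mean given $\cG_k$ is at most
\[
\zeta_k=Kd_j^{-s}+2L\int\|f(X_k)-\varrho(X_k)\|_\infty\,\nu_j(df).
\]
Assumption~\ref{a:prior}~(a) gives $\|\zeta_k\|_2\le K_*d_j^{-s}$. This uses only the marginal law of $X_k$. After subtracting their conditional means, the summands become martingale differences with variance at most $E\zeta_k$. Since $d_j^{-s}\ge4^{-J}\ge1/N$, we obtain
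\[
\|V_j\|_2\le K_*d_j^{-s}+\big(K_*d_j^{-s}/N\big)^{1/2}\le K_*d_j^{-s}.
\]
Both $\eta_jd_{j-1}^{-s}$ and $d_j/(N\eta_j)$ are bounded by $K_*2^{-J}2^{j(1-s)/(1+s)}$, and so is $d_J^{-s}$ when $j=J$. As $\sqrt N/2\le2^J\le\sqrt N$, the right side of \eqref{e:lowerPhi} has $L^2$ norm at most
\[
K_*2^{-J}\sum_{j=0}^J2^{j(1-s)/(1+s)}\le K_*\delta_n(s).\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t:general}.} Write $\delta=\delta_n(s)$. Given $U$, stationarity allows us to shift time so that $\cI_1=\{1,\ldots,N\}$. The curve to be predicted then has index $N+U+1$.

For $0<t<1-p$, choose $v$ with $Q(v)=p+t$. If $Q(\hat v)>p+t$, then $\hat v>v$, and so $\Phi_0(\cI_1,v)<pN$. For $0<t<p$, choose $v$ with $Q(v)=p-t$. If $Q(\hat v)<p-t$, then $\hat v<v$, and so $\Phi_0(\cI_1,v)\ge pN$. For larger $t$ these deviations are impossible. Lemma~\ref{l:block} and Chebyshev's inequality now give $P(|Q(\hat v)-p|>t)\le\min(1,K_*\delta^2/t^2)$ for all $t>0$. Integrating over $t$,
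\[
E|Q(\hat v)-p|\le K_*\delta .
\]

Next let $\cI=\{N+1,\ldots,2N\}$, and form $\bar g_k$ with this block and $v=\hat v$, which is $\cG_{N+1}$-measurable. The unconditional coverage of $\hat B_n^{\mathrm C}$ equals $N^{-1}\sum_{k\in\cI}E\bar g_k$. By Lemmata~\ref{l:regret} and \ref{l:block}, this is at least
\[
N^{-1}E\Phi_0(\cI,\hat v)\ge EQ(\hat v)-K_*\delta .
\]
Proposition~\ref{p:principle} completes the proof. \qed

\bigskip

\noindent\textbf{Proof of Proposition~\ref{p:pi1}.} For each rational $\beta'>0$, fix a sufficiently regular wavelet basis $(\psi_{li})$ on $[0,1]$ \citep{cdv}, normalized in the supremum norm. We use the following standard properties. Level $l\ge0$ contains at most $K_*2^l$ continuous functions, and $\|\sum_ic_i\psi_{li}\|_\infty\le K_*\max_i|c_i|$. For $\beta>\beta'$, every $y\in C^\beta$ is the uniformly convergent sum $\sum_{l,i}c_{li}(y)\psi_{li}$, where the $c_{li}$ are linear and $|c_{li}(y)|\le K_*2^{-l\beta'}\|y\|_{C^\beta}$.

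Fix an orthonormal basis $(e_j)$ of $H_1$. For a sequence $z$ of independent standard normal variables, put $G(x)=\sum_jz_j\langle x,e_j\rangle$ if the series converges, and $G(x)=0$ otherwise. This is jointly measurable in $(z,x)$, and for each $x$ the series converges a.s. Let $G_{li}$ be independent copies of $G$. For an integer $d\ge1$, set $u_l=d2^{-l}(l+1)^{-2}$ and $d_l=\lfloor u_l\rfloor$, and let $\Pi_{\beta',d}$ be the law of
\[
f(x)=\sum_{l\colon d_l\ge1}\sum_i2^{-l\beta'}d_l^{-1/2}G_{li}(x)\,\psi_{li}.
\]
We define $\Pi_1$ as the mixture of these laws, with weights proportional to $d^{-2}$ times a fixed positive summable function of $\beta'$.

It suffices to verify Assumption~\ref{a:prior}~(a) for integers $d$. Choose a rational $\beta'\in(s,\beta)$. By the Riesz representation theorem, $c_{li}(\varrho(x))=2^{-l\beta'}\langle\theta_{li},x\rangle$ with $\|\theta_{li}\|\le K_*$. For $d_l\ge1$, let $T_l$ be the operator that multiplies the $j$th eigenvector of $E[X\otimes X]$ by $t_j=(j/d_l)^{2r}$ for $j\le d_l$, and is the identity on their orthogonal complement.

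Let $\nu$ be obtained from $\Pi_{\beta',d}$ by giving the Gaussian sequence underlying $G_{li}$ the mean $d_l^{1/2}\theta_{li}$ and the covariance $T_l$, expressed in the basis $(e_j)$. For each pair $(l,i)$, the divergence is
\[
\frac{d_l}2\|\theta_{li}\|^2+\frac12\sum_{j\le d_l}(t_j-1-\log t_j)\le\frac{d_l}2\|\theta_{li}\|^2+r\sum_{j\le d_l}\log\frac{d_l}j\le K_*d_l .
\]
Allowing for the mixture weight, $\KL(\nu\|\Pi_1)\le K_*\sum_l2^ld_l+K_*+2\log d\le K_*d$.

Assumption~\ref{a:linear}~(a) and the monotonicity of the eigenvalues imply $\lambda_j\le M(j/2)^{-2r}$. Hence
\[
E\langle T_lX,X\rangle=\sum_{j\le d_l}t_j\lambda_j+\sum_{j>d_l}\lambda_j\le K_*d_l^{1-2r}.
\]
If $d_l\ge1$, then for fixed $x$ the level $l$ coefficients of $f(x)-\varrho(x)$ are, under $\nu$, centered normal with variance $4^{-l\beta'}d_l^{-1}\langle T_lx,x\rangle$. The mean square of their largest modulus, taken over $f\sim\nu$ and $X$, is thus at most $K_*(l+1)4^{-l\beta'}d_l^{-2r}$. If $d_l=0$, it is at most $K_*4^{-l\beta'}E\|X\|^2$. Since $s\le r$, both bounds are at most $K_*(l+1)4^{-l\beta'}u_l^{-2s}$. By Minkowski's inequality,
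\[
\Big(\int E\|f(X)-\varrho(X)\|_\infty^2\,\nu(df)\Big)^{1/2}\le K_*d^{-s}\sum_{l\ge0}(l+1)^{2s+1/2}\,2^{-l(\beta'-s)}\le K_*d^{-s},
\]
as required. \qed

\bigskip

Let $\mathcal E_\alpha$ be the set of pointwise suprema of nonempty subsets of $\{y\colon\|y\|_{C^\alpha}\le1\}$. Its members need not be differentiable, but the class is no more massive than the H\"older ball. The following lemma is proved in Appendix~\ref{s:app}.

\begin{lemm}\label{l:entropy}
For $0<\alpha\le2$ and every integer $d\ge1$, there is a set $\mathcal N(\alpha,d)\subset C[0,1]$ with at most $e^{K_\alpha d}$ elements such that every $b\in\mathcal E_\alpha$ is within $d^{-\alpha}$ of one of them in the supremum norm. The constant $K_\alpha$ is bounded on compact subsets of $(0,1]$ and of $(1,2]$.
\end{lemm}

\noindent\textbf{Proof of Proposition~\ref{p:pi2}.} For positive integers $d$, $R$ and $i\le2d$, put $\alpha'=i/d$ and $h=Rd^{-\alpha'}$. Consider the finite family consisting of $\emptyset$ and the bands
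\[
[-R\tilde a+h,\;R\tilde b-h],\qquad \tilde a,\tilde b\in\mathcal N(\alpha',d).
\]
Let $\Pi_2$ be the mixture of the uniform distributions on these families, with weights proportional to $(diR)^{-2}$.

We may take $s=\alpha/(1+1/q)$. We may also assume that $d$ is a large integer, since $A'=\emptyset$ serves for bounded $d$. Choose $i=\lfloor\alpha d\rfloor$ and $R=\lceil Md^{s/q}\rceil$. For large $d$, the numbers $\alpha'$ and $\alpha$ lie in the same one of the intervals $(0,1]$ and $(1,2]$. Hence $K_{\alpha'}\le K_*$ and $\|y\|_{C^{\alpha'}}\le\|y\|_{C^\alpha}$. Every band in the chosen family then has $\Pi_2$-mass at least $e^{-K_*d}$. Moreover, $h\le2Rd^{-\alpha}\le K_*d^{-s}$, and by Markov's inequality the ball $\mathcal K=\{\|y\|_{C^{\alpha'}}\le R\}$ satisfies $F(\mathcal K^c)\le d^{-s}$.

If $A\cap\mathcal K$ is empty, take $A'=\emptyset$. Otherwise let $a^\circ$ and $b^\circ$ be the pointwise infimum and supremum of $A\cap\mathcal K$. Then $A\cap\mathcal K\subset[a^\circ,b^\circ]\subset A$, and both $-a^\circ/R$ and $b^\circ/R$ belong to $\mathcal E_{\alpha'}$. Approximating them by $\tilde a$ and $\tilde b$ gives a band $A'$ of the family with
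\[
[a^\circ+2h,\,b^\circ-2h]\subset A'\subset[a^\circ,b^\circ].
\]
In either case $F(A\setminus A')\le F(\mathcal K^c)+2Lh\le K_*d^{-s}$. \qed

\bigskip

All lower bounds rest on the following form of Assouad's lemma.

\begin{lemm}\label{l:assouad}
Let $P_\omega$, $\omega\in\{0,1\}^m$, be laws of the sample, at total variation distance at most $1/2$ whenever the indices differ in one coordinate. Let $I$ be uniform on $\{1,\ldots,m\}$ and independent of the sample, and let $T$ be a possibly randomized function of the sample and $I$. If $\ell_0,\ell_1\ge0$ and $\ell_0+\ell_1\ge\tau$, then $\max_\omega E_\omega\ell_{\omega_I}(T)\ge\tau/4$.
\end{lemm}

\begin{proof}
Take $\omega$ uniformly distributed. Given $I$ and the coordinates of $\omega$ other than $\omega_I$, the expected loss is at least $\frac12\int(\ell_0+\ell_1)\,d(P'\wedge P'')$, where $P'$ and $P''$ are the two possible laws of $T$. The measure $P'\wedge P''$ has mass at least $1/2$.
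\end{proof}

We now construct error laws for which the loss controls the position of the band. Let $m\ge1$, $0<h\le1/2$ and $\omega\in\{0,1\}^m$. Put $\chi(t)=\min(t,1-t)_+$ and $\chi_i(t)=\chi(mt-i+1)$, a tent supported on the cell $S_i=[(i-1)/m,i/m]$. Let $F'_\omega$ be the law of the curve
\begin{equation}\label{e:curve}
\xi+\omega_{I'}\,(\xi-1+h)_+\,\chi_{I'},
\end{equation}
where $\xi$ and $I'$ are independent and uniform on $[0,1]$ and $\{1,\ldots,m\}$. These curves lie in the band $[0,b_\omega]$, where $b_\omega=1+h\sum_i\omega_i\chi_i\le2$. Let $\gamma=p/4$ and $W=(1-p)/\gamma$. Let $F''$ be the law of a constant curve that is uniform on $[-W,0]$, and set
\[
F_\omega=pF'_\omega+(1-p)F''.
\]
The curve \eqref{e:curve} increases in $\xi$ with slope at least one at every $t$. As in Example~\ref{x:margin}, $F_\omega$ therefore satisfies Assumption~\ref{a:margin} with constant $2p+2\gamma\le3$.

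\begin{lemm}\label{l:sharp}
Let $F=F_\omega$. For every band $A=[a,b]$,
\[
\ell:=|F(A)-p|+|Q(|A|)-p|\ge c\min\Big(1,\int_0^1|b-b_\omega|\Big),
\]
where $c>0$ depends only on $p$.
\end{lemm}

\begin{proof}
We may assume that $\ell<\min(p/4,1-p)$, so that $A$ is nonempty. Put
\[
v^*=\int b_\omega,\qquad u=\int(b_\omega-b)_+,\qquad e=\int(b-b_\omega)_+,\qquad z=\max_ta(t).
\]
For $0\le x\le W$, the band $[-x,b_\omega]$ shows that $Q(v^*+x)\ge p+\gamma x$. Since $\ell<1-p=\gamma W$, it follows that $\gamma(|A|-v^*)\le\ell$. As $|A|\ge\int b-z$, we obtain
\begin{equation}\label{e:area}
\gamma(e-u-z)\le\ell .
\end{equation}
The constant curves in $A$ have values in $[z,\min_tb(t)]$. Hence $(1-p)F''(A)\le\gamma\min\{|A|,(-z)_+\}$. If $F'_\omega(A)=0$, then $p-\ell\le F(A)\le\gamma|A|\le p/2+\ell$, contrary to $\ell<p/4$. So $A$ contains a curve of the form \eqref{e:curve}, and therefore $b\ge0$ and $z\le2$.

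Let $u_i=\max_{S_i}(b_\omega-b)_+\le2$. Given $I'=i$, the curve \eqref{e:curve} is at least $b_\omega-2(1-\xi)$ on $S_i$, so it leaves $A$ with probability at least $u_i/2$. Note that $m^{-1}\sum_iu_i\ge u$. The curve is also at most $2\xi$, so it leaves $A$ with probability at least $z/2$. Thus $pF'_\omega(A)\le p-2\gamma\max(u,z)$, and
\begin{equation}\label{e:cover}
2\gamma\max(u,z)-\gamma(-z)_+\le p-F(A)\le\ell .
\end{equation}
If $z\le0$, adding \eqref{e:area} and \eqref{e:cover} gives $\gamma(e+u)\le2\ell$. If $z>0$, they give $\gamma(e+u)\le\ell+2\gamma u+\gamma z\le5\ell/2$. Since $e+u=\int|b-b_\omega|$, the lemma follows.
\end{proof}

We also need a family of regression models. Let $e_1,\ldots,e_m$ be orthonormal in $H_1$, which for the lower bounds in Theorems~\ref{t:minimax} and \ref{t:slow} is understood to be infinite dimensional. Let the $I_k$ be independent, uniform on $\{1,\ldots,m\}$, and independent of the errors. Put
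\begin{equation}\label{e:design}
X_k=m^{1/2-r}e_{I_k},\qquad\varrho_\omega(x)=hm^{r-1/2}\sum_{j=1}^m\omega_j\langle x,e_j\rangle .
\end{equation}
Then $\varrho_\omega(X_k)$ is the constant curve $h\omega_{I_k}$. The nonzero eigenvalues of $E[X\otimes X]$ are $m$ copies of $m^{-2r}$, so Assumption~\ref{a:linear}~(a) holds. Part (b) holds whenever $h\le m^{-r}$.

\bigskip

\noindent\textbf{Proof of Theorem~\ref{t:minimax}.} If $s\le1$, the upper bound follows from Theorem~\ref{t:general} and Propositions~\ref{p:pi1} and \ref{p:pi2}. If $s>1$, apply them with an exponent strictly between $1$ and $\min(s,\beta)$. For the lower bound we consider three submodels of $\cP_0$.

\smallskip

\emph{The bound $n^{-r/(r+1)}$.} Use \eqref{e:design} with $m=\lceil n^{1/(r+1)}\rceil$ and $h=m^{-r}/2$. Let the error law be $F_0$, that is, $F_\omega$ with all coordinates zero. The errors are then constant curves, with density $\gamma$ on $[-W,0]$ and $p$ on $[0,1]$. Shifting this density by $h$ moves it by at most $ph$ in total variation. Neighboring laws of the sample are thus at distance at most $nh/m\le1/2$.

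Let $\hat b$ be the upper boundary of a prediction band. Apply Lemma~\ref{l:assouad} with $I=I_{n+1}$, $\tau=h$ and
\[
\ell_i=\min\Big(1,\int|\hat b-1-ih|\Big),\qquad i=0,1 .
\]
By Lemma~\ref{l:sharp}, $\cL\ge c\,\ell_{\omega_I}$. The maximal risk is therefore at least $ch$.

\smallskip

\emph{The bound $n^{-\alpha/(\alpha+1)}$ for $\alpha\le1$.} Let $X=0$, $\varrho=0$ and $F=F_\omega$, with $m=\lceil n^{1/(\alpha+1)}\rceil$ and $h=m^{-\alpha}/2$. The $\alpha$-H\"older constant of \eqref{e:curve} is at most $hm^\alpha$, so Assumption~\ref{a:linear}~(c) holds. Changing $\omega_i$ alters the curve only if $I'=i$ and $\xi>1-h$. Neighboring laws of the sample are again at distance at most $nh/m\le1/2$.

Apply Lemma~\ref{l:assouad} with an auxiliary index $I$, $T=(\hat b,I)$, $\tau=h/4$ and
\[
\ell_i=\min\Big(1,\;m\int_{S_I}|\hat b-1-ih\chi_I|\Big),\qquad i=0,1 .
\]
The average of $\ell_{\omega_I}$ over $I$ is at most $\min(1,\int|\hat b-b_\omega|)$. By Lemma~\ref{l:sharp}, the maximal risk is at least $ch$.

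\smallskip

\emph{The bound $n^{-1/2}$.} Let $X=0$ and $\varrho=0$, and consider the two error laws $p'F'_0+(1-p')F''$ with $p'\in\{p,p+h\}$. Their $\chi^2$ divergence is $h^2/\{p(1-p)\}$. Take $h=c_0n^{-1/2}$, with $c_0\le\min(p,1-p)$ so small that the two laws of the sample are at total variation distance at most $1/2$. The corresponding functions $Q$ are
\[
Q_{p'}(v)=p'\min(v,1)+(1-p')\min\{(v-1)_+/W,\,1\}.
\]
If $|Q_p(v)-p|\le h/2$, then $1/2\le v\le1+W/2$, and hence $Q_{p+h}(v)-Q_p(v)\ge h/2$. Thus $|Q_p(v)-p|+|Q_{p+h}(v)-p|\ge h/2$ for all $v$. Lemma~\ref{l:assouad} with $m=1$ and $T=|\hat B|$ shows that the maximal risk is at least $h/8$. \qed

\bigskip

\noindent\textbf{Proof of Theorem~\ref{t:slow}.} We begin with the lower bounds. Let $z_p\in(0,1)$ solve $\int_{-z_p}^{z_p}\cos^2(\pi z/2)\,dz=p$. Choose a smooth odd function $\kappa$, compactly supported in $(-1,1)$, with $\int z\kappa(z)\,dz=0$ and $\kappa(z_p)\ne0$. Scale it so that
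\[
\varphi(z)=\cos^2(\pi z/2)+\kappa(z)
\]
lies in $(0,3/2]$ on $(-1,1)$, and set $\varphi=0$ elsewhere. Then $\varphi$ is a density with mean zero, $\int_{-z_p}^{z_p}\varphi=p$ and $\varphi(z_p)\ne\varphi(-z_p)$. Moreover, $\sqrt\varphi$ is Lipschitz.

Let the errors be constant curves $\xi$ with density $\varphi$. Use \eqref{e:design} with $m=\lceil n^{1/(2r+1)}\rceil$ and $h=c_0m^{-r}$, where $c_0\le1$. These models belong to $\cP_0$. The squared Hellinger distance between neighboring laws of the sample is at most $K_*nh^2/m\le K_*c_0^2$. For small $c_0$, Lemma~\ref{l:assouad} therefore applies with $I=I_{n+1}$.

In (a), the two possible values of the conditional probability differ by $\int_{-h}^0\varphi$, which is at least $h/2$ for large $n$. This gives the lower bound.

For (b), let $\theta>0$ be a small constant. For $i=0,1$ define
\[
\ell_i(a,b)=\big|P(ih+\xi\in[a,b])-p\big|+h\,\one\big\{\|(a+b)/2-ih\|_\infty>\theta\big\}.
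\]
Suppose that $\ell_0<h$, and put $a'=\max_ta(t)$ and $b'=\min_tb(t)$. For large $n$ we have $a'<b'$, $|a'+b'|\le2\theta$ and $|\int_{a'}^{b'}\varphi-p|<h$. Since $\varphi>0$ on $(-1,1)$, the pair $(a',b')$ is as close as we please to $(-z_p,z_p)$ once $\theta$ and $h$ are small. We can thus fix $\theta$ so that, for large $n$, the two coverage probabilities differ by
\[
\Big|\int_0^h\{\varphi(b'-u)-\varphi(a'-u)\}\,du\Big|\ge ch .
\]
Hence $\ell_0+\ell_1\ge ch$ for all $a$ and $b$. By Lemma~\ref{l:assouad}, in one of the models,
\[
E|\pi(\hat B_n)-p|+h\,P\big(\|(\hat a_n+\hat b_n)/2-E(Y_{n+1}|X_{n+1})\|_\infty>\theta\big)\ge ch/4 .
\]
The second term is $o(h)$ by hypothesis, which proves (b).

It remains to prove the upper bound in (a). We aggregate residual bootstrap estimators by the progressive mixture rule \citep{catoni}. The target is $P^*(X_{n+1})$, where $P^*(x)=F(A-\varrho(x))$. Letting $a\to-\infty$ in Assumption~\ref{a:margin} shows that $y\mapsto F(A-y)$ is $L$-Lipschitz in the supremum norm. This is the only property of $A$ that we use. Put
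\[
P_f(x)=\frac1N\sum_{k=1}^N\one\{f(x)+Y_k-f(X_k)\in A\}.
\]
For $X$ independent of the sample, a bias--variance decomposition gives
\[
E\{P_f(X)-P^*(X)\}^2\le N^{-1}+4L^2E\|f(X)-\varrho(X)\|_\infty^2 .
\]
Let $Z_k=\one\{Y_k\in A\}$. For $N<k\le2N$, let $\bar P_k$ be the mean of $P_f$ under the probability measure proportional to
\[
\exp\Big(-\frac12\sum_{N<i<k}\{Z_i-P_f(X_i)\}^2\Big)\,\Pi_1(df).
\]
The map $z\mapsto e^{-(Z_k-z)^2/2}$ is concave on $[0,1]$. Jensen's inequality, telescoping of the normalizing constants, and \eqref{e:dv} yield
\[
\sum_{k=N+1}^{2N}\{Z_k-\bar P_k(X_k)\}^2\le\int\sum_{k=N+1}^{2N}\{Z_k-P_f(X_k)\}^2\,\nu(df)+2\KL(\nu\|\Pi_1).
\]
Subtract $\sum_k\{Z_k-P^*(X_k)\}^2$ from both sides and take expectations. Choose $\nu$ from Proposition~\ref{p:pi1} with $s=r$. By convexity, $\hat P=N^{-1}\sum_k\bar P_k(X_{n+1})$ has mean squared error at most $K_*(d^{-2r}+d/N)$. The choice $d=N^{1/(2r+1)}$ gives $K_*\rho_n^2$. \qed

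\appendix

\section{Additional Proofs}\label{s:app}

\noindent\textbf{Proof of Lemma~\ref{l:entropy}.} It suffices to achieve accuracy $K_*d^{-\alpha}$ with $e^{K_*d}$ functions when $d=2^m$, since $d$ may afterwards be multiplied by a constant. All constants below have the local boundedness stated in the lemma.

If $\alpha\le1$, every $b\in\mathcal E_\alpha$ has $\|b\|_{C^\alpha}\le1$. Round the values $b(i/d)$ down to multiples of $d^{-\alpha}$ and interpolate linearly. The error is at most $2d^{-\alpha}$. Successive rounded values differ by at most one step, so at most $(2d+2)3^d$ functions arise.

For $1<\alpha\le2$ we use a multiscale count in the spirit of \citet{birman}. Every $b\in\mathcal E_\alpha$ is bounded by one and $1$-Lipschitz. It also satisfies
\[
b(t+h)-2b(t)+b(t-h)\ge-2h^\alpha,
\]
because this inequality holds on the unit ball of $C^\alpha$ and is preserved under suprema. For $h=2^{-l}$, the second differences at the points $h,2h,\ldots,1-h$ telescope to a sum of at most $2h$. Their absolute values therefore sum to at most $2h+4h^{\alpha-1}\le6h^{\alpha-1}$.

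Expand $b$ in the Faber--Schauder system. At level $l\ge1$ there are $2^{l-1}$ non-overlapping tents of height one, whose coefficients are $-1/2$ times the second differences at the odd multiples of $2^{-l}$. With $\theta=(\alpha-1)/2$, the coefficient vector at level $l$ thus has $\ell_1$ norm at most $3\cdot2^{-2\theta l}$.

Round these coefficients towards zero to multiples of $2^{-m\alpha-\theta|l-m|}$, and round $b(0)$ and $b(1)$ to multiples of $2^{-m\alpha}$. The total error is at most $K_*2^{-m\alpha}$. Level $l$ is now described by an integer vector of dimension at most $2^l$ and $\ell_1$ norm at most
\[
u_l=3\cdot2^{\,m-2\theta(l-m)+\theta|l-m|}.
\]
The number of vectors in $\mathbb Z^k$ with $\ell_1$ norm at most $u$ is bounded by $2^{\min(k,u)}\binom{k+\lfloor u\rfloor}{k}$. The logarithm of this number is at most $K_*\min(k,u)\log(2+k/u+u/k)$. For $l\le m$ this gives $K_*2^l(1+m-l)$, and for $l>m$ it gives $K_*2^{m-\theta(l-m)}(1+l-m)$. These bounds sum to at most $K_*2^m$. The two endpoint values add at most $K_*(m+1)$. \qed

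\bigskip

\noindent\textbf{Proof of Proposition~\ref{p:boot}.} Let $h=\hat\varrho(X)-\varrho(X)$ and $\Delta=E\|h\|_*^2$. The residuals have the law $G(A)=EF(A+h)$, which inherits Assumption~\ref{a:margin}. Let $G_n$ be their empirical law, and let $D_n$ be the supremum of $|G_n(A)-G(A)|$ over all bands.

Suppose that $|A|\le v$ and $F(A)\ge Q(v)-\tau$. Since $F(A-h)\le Q(v)$, condition \eqref{e:second} gives $G(A)\ge Q(v)-2\tau-\Delta$. Consequently, whenever $Q(v)>p+D_n+\Delta$, some band of area at most $v$ has $G_n(A)\ge p$, and so $|\hat A|\le v$. By the continuity of $Q$,
\[
p-D_n\le G(\hat A)\le Q(|\hat A|)\le p+D_n+\Delta .
\]
The unconditional coverage of $\hat B_n^{\mathrm R}$ is $EG(\hat A)$. Proposition~\ref{p:principle} with $\hat v=|\hat A|$ therefore yields $E\cL(\hat B_n^{\mathrm R})\le6ED_n+4\Delta$.

To bound $ED_n$, let $\mathcal K=\{\|y\|_{C^\alpha}\le M\}$, which carries $G$. On $\mathcal K$, every band that meets $\mathcal K$ agrees with a band $[a^\circ,b^\circ]$ for which $-a^\circ/M$ and $b^\circ/M$ lie in $\mathcal E_\alpha$. By Lemma~\ref{l:entropy} and Assumption~\ref{a:margin}, the indicators of all bands are thus covered by $e^{K_*d}$ brackets, each of $G$-measure at most $K_*d^{-\alpha}$. The number $N_{[\,]}(u)$ of brackets of size $u$ in $L^2(G)$ consequently satisfies $\log N_{[\,]}(u)\le K_*u^{-2/\alpha}$. The bracketing maximal inequality \citep[Theorem~2.14.2]{vw} states that
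\[
ED_n\le K_*n^{-1/2}\int_0^1\sqrt{1+\log N_{[\,]}(u)}\,du ,
\]
and the integral is finite because $\alpha>1$. \qed

\end{document}
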